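\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\piv}{\varpi^\lor}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\minrep}[1]{\lfloor #1\rfloor_P}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\qm}[2]{(\!(#1,#2)\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A birational proof of the Seidel product formula]{A birational proof of the Seidel product formula in equivariant quantum $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

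\begin{document}

\begin{abstract}
We give a short proof of the Seidel product formula of Ikeda, Kouno, and Naito in the torus-equivariant quantum $K$-theory of $G/P$. It starts from the definition of the quantum product and does not use the Peterson isomorphism. The two sides of the formula are computed by two spaces of stable maps with rational singularities, and twisting a rational curve by a minuscule coweight is a birational map between them.
\end{abstract}

\maketitle

\section{Introduction}

Let $T\subset B\subset G$ be a maximal torus and a Borel subgroup in a simply connected simple complex algebraic group, with Weyl group $W$. Ikeda, Kouno, and Naito \cite{IKN} showed that quantum multiplication by a Seidel class takes a translated Schubert class of $QK_T(G/B)$ to a single Schubert class, times a monomial in the Novikov variables. Their argument transports the question to the affine Grassmannian by Kato's $K$-theoretic Peterson isomorphism \cite{Kato}, and then computes in the extended Peterson algebra of Ikeda, Shimozono, and Yamaguchi. A second theorem of Kato \cite{Kato2} carries the result to $G/P$.

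The aim of this paper is to prove the formula with none of these tools, for all $G/P$ at once. Besides the definition of the quantum product, we need only resolution of singularities and the fact that Schubert varieties and spaces of stable maps have rational singularities.

\subsection{Seidel classes}
Let $I$ index the simple roots. A node $i\in I$ is \emph{special} if the fundamental coweight $\piv_i$ pairs with every root to $-1$, $0$, or $1$. Let $P_i\supset B$ be the maximal parabolic subgroup that omits $i$, and let $w_\circ$ and $w_{P_i}$ be the longest elements in the Weyl groups of $G$ and $P_i$. The \emph{Seidel element} of a special node is
\[
v_i=w_\circ w_{P_i},
\]
and the Schubert class it indexes is the \emph{Seidel class}.

\subsection{The formula for $QK_T(G/B)$}
Write $\cO_{G/B}^w$ for the class of the structure sheaf of $\overline{B^-wB/B}$, and $y^L$ for the left action of $y\in W$, which is translation by $y$ (see \S\ref{ssec:QK}).

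\begin{thm}[{\cite[Theorem 1.1]{IKN}}]\label{thm:main}
For every special node $i$ and every $w\in W$,
\[
\cO_{G/B}^{v_i}\star v_i^L\cO_{G/B}^w=Q^{\piv_i-w^{-1}(\piv_i)}\,\cO_{G/B}^{v_iw}
\qquad\text{in }QK_T(G/B).
\]
\end{thm}

\subsection{Parabolic case}
Let $P\supset B$ be the parabolic subgroup given by $I_P\subset I$. Let $\cO^w_{G/P}$ be the class of $\overline{B^-wP/P}$, which depends only on the coset $wW_P$. For $\beta$ in the coroot lattice, $\minrep{\beta}$ is obtained by deleting the terms $\alpha_j^\lor$ with $j\in I_P$.

\begin{thm}[{\cite[Corollary 1.2]{IKN}}]\label{thm:P}
For every special node $i$ and every $w\in W$,
\[
\cO_{G/P}^{v_i}\star v_i^L\cO_{G/P}^w=Q^{\minrep{\piv_i-w^{-1}(\piv_i)}}\,\cO_{G/P}^{v_iw}
\qquad\text{in }QK_T(G/P).
\]
\end{thm}

We prove Theorem \ref{thm:P} directly; Theorem \ref{thm:main} is the case $P=B$.

\subsection{Twisting rational curves}
View $\lambda=\piv_i$ as a one-parameter subgroup of the adjoint torus, acting on $X=G/P$. To a map $f:\bP^1\to X$ associate its \emph{twist}
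\[
g(z)=\lambda(z)f(z).
\]
Because $i$ is special, twisting multiplies each standard coordinate of $X$ by $z^{-1}$, $1$, or $z$. As a result, it removes a Seidel condition at $z=0$, and it turns the Schubert condition $w$ at $z=\infty$ into a translate of the condition $v_iw$. The value at $z=1$ does not change. This gives a birational map between two spaces of stable maps that commutes with evaluation at $z=1$. Both spaces have rational singularities, so they give the same Euler characteristics. In particular, we never have to follow the twist to the boundary of the moduli space.

\subsection{Related works}
The formula originates in Seidel's construction \cite{S}. In the quantum cohomology of $G/P$ it is due to Belkale \cite{Bel} and to Chaput, Manivel, and Perrin \cite{CMP,CP}. The twist is not new: it is the shift operation by which Belkale compares cohomological Gromov--Witten numbers. Seidel's construction also underlies the proof of the $K$-theoretic Peterson isomorphism by Chow and Leung \cite{CL}.

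In quantum $K$-theory, Grassmannians were treated in \cite{LLSY} and cominuscule varieties in \cite{BCP,BCP2}. The general case is \cite{IKN}. Fan, Guo, Li, and Xiong \cite{FGLX} recently gave another proof in type $A$, from a multiplication rule whose proof uses the Peterson isomorphism.

The closest work to ours is that of Buch, Chaput, and Perrin \cite{BCP2}. They consider the same space of stable maps, and show that the formula would follow from a conjecture about its third evaluation map. The use of rational singularities to compute $K$-theoretic invariants goes back to \cite{BM,BCMP}. Our contribution is the observation that Belkale's shift, applied with the third marked point left free, is a birational equivalence to which that method applies. It also settles the conjecture of \cite{BCP2}; see Remark \ref{rem:BCP}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and recalls two standard facts about rational singularities. Section \ref{sec:proof} constructs the twist and proves the formula. Appendix \ref{sec:trans} contains the proof of the transversality statement of \S\ref{sec:prelim}, and Appendix \ref{sec:exa} works out the twist for projective spaces.

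\section{Stable maps and Schubert cells: Preliminaries}\label{sec:prelim}

Throughout, $X=G/P$. Varieties are reduced, but may be reducible or empty.

\subsection{Schubert cells}
For $w\in W$ put
\[
x_w=wP/P,\qquad C^w=B^-x_w,\qquad X^w=\overline{C^w},\qquad \cO^w=[\cO_{X^w}]\in K_T(X).
\]
Let $\fn_w$ be the Lie algebra of $wN_P^-w^{-1}$, where $N_P^-$ is the unipotent radical of the parabolic subgroup opposite to $P$. It is a sum of root spaces. We use the usual $T$-equivariant open chart around $x_w$,
\begin{equation}\label{eq:chart}
\fn_w\hookrightarrow X,\qquad \xi\mapsto\exp(\xi)x_w.
\end{equation}
For any Borel subgroup $B_1\supset T$, it maps $\fn_w\cap\operatorname{Lie}B_1$ onto the cell $B_1x_w$.

For $j\notin I_P$, let $V_j$ be the irreducible $G$-module of highest weight $\varpi_j$. Let $\cL_j\subset V_j\otimes\cO_X$ be the homogeneous line subbundle whose fiber at $x_w$ is spanned by a vector $\eta_w$ of weight $w\varpi_j$. We identify $H_2(X,\Z)$ with $\bigoplus_{j\notin I_P}\Z\alpha_j^\lor$, so that $\cL_j$ has degree $-\pair{\varpi_j}{d}$ on a curve of class $d$.

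\subsection{Quantum $K$-theory}\label{ssec:QK}
Let $M_d=\overline{M}_{0,3}(X,d)$ be the coarse moduli space of stable maps, which is empty unless $d$ is effective. It is a projective variety with finite quotient singularities, and the locus $M_d^\circ$ of maps with irreducible domain is open and dense \cite[Theorems 1--3]{FP}. Placing the three marked points at $0,\infty,1$, in this order, identifies $M_d^\circ$ with the scheme of morphisms $\bP^1\to X$ of degree $d$. For $a,b,c\in K_T(X)$ put
\[
\langle a,b,c\rangle_d=\chi_T(M_d,\ \ev_1^*a\cdot\ev_2^*b\cdot\ev_3^*c).
\]
The quantum metric and the quantum product on $QK_T(X)=K_T(X)[\![Q]\!]$ are defined by
\begin{equation}\label{eq:def}
\qm{b}{c}=\sum_dQ^d\langle 1,b,c\rangle_d,\qquad
\qm{a\star b}{c}=\sum_dQ^d\langle a,b,c\rangle_d;
\end{equation}
see \cite{Giv,Lee} and \cite[\S5]{BM}. Here the usual two-point invariants have been written as three-point invariants by the string equation. The metric is nondegenerate, since modulo $Q$ it is the perfect pairing $\chi_T(X,bc)$. The polynomial version of $QK_T(X)$ used in \cite{IKN} is a subring of this ring \cite{ACT}, so it suffices to work here.

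Translation by $y\in W$ defines the operator $y^L$. It fixes the Novikov variables and sends $[\cO_Z]$ to $[\cO_{yZ}]$ for every $T$-stable subvariety $Z\subset X$. It is a ring automorphism of $QK_T(X)$, because the evaluation maps are $G$-equivariant \cite[\S8.3]{MNS}.

\subsection{Rational singularities}
A normal variety $A$ has \emph{rational singularities} if $Rp_*\cO_{\tilde A}=\cO_A$ for one, equivalently every, resolution $p:\tilde A\to A$. Schubert varieties have this property \cite[\S3.4]{BK}. So does $M_d$, because finite quotient singularities are rational \cite[Proposition 5.15]{KM}.

For locally closed subvarieties $Z_1,Z_2\subset X$, define the schemes
\[
M_d(Z_1,Z_2)=\ev_1^{-1}(Z_1)\cap\ev_2^{-1}(Z_2),\qquad
M_d^\circ(Z_1,Z_2)=M_d(Z_1,Z_2)\cap M_d^\circ.
\]
The following is a well-known form of Kleiman transversality (cf.\ \cite[\S\S2--3]{BCMP}). A proof is given in Appendix \ref{sec:trans}.

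\begin{prop}\label{prop:trans}
Let $B_1,B_2$ be opposite Borel subgroups containing $T$. For $k=1,2$, let $Z_k^\circ\subset X$ be a $B_k$-orbit with closure $Z_k$. Then $M_d(Z_1,Z_2)$ is a projective variety with rational singularities, $M_d^\circ(Z_1^\circ,Z_2^\circ)$ is open and dense in it, and
\[
\langle[\cO_{Z_1}],[\cO_{Z_2}],c\rangle_d=\chi_T\bigl(M_d(Z_1,Z_2),\ev_3^*c\bigr)
\qquad\text{for all }c\in K_T(X).
\]
\end{prop}

\begin{lem}\label{lem:bir}
Let $A,A'$ be projective $T$-varieties with rational singularities, and let $h:A\to X$ and $h':A'\to X$ be equivariant morphisms. Suppose that there is an equivariant isomorphism over $X$ between dense open subsets of $A$ and $A'$. Then $Rh_*\cO_A\cong Rh'_*\cO_{A'}$ equivariantly. Hence $\chi_T(A,h^*c)=\chi_T(A',h'^*c)$ for all $c\in K_T(X)$.
\end{lem}

\begin{proof}
Take an equivariant resolution $\tilde A$ of the closure of the graph of the isomorphism. The projections $p:\tilde A\to A$ and $p':\tilde A\to A'$ are resolutions, and $hp=h'p'$. So both complexes equal $R(hp)_*\cO_{\tilde A}$. The last assertion follows from the projection formula.
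\end{proof}

\subsection{The cells translated by $v_i^{-1}$}
Fix a special node $i$, and abbreviate
\[
\lambda=\piv_i,\qquad v=v_i,\qquad u=w_{P_i},\qquad d(w)=\minrep{\lambda-w^{-1}\lambda}.
\]
The degree $d(w)$ is effective since $\lambda$ is dominant. Since $i$ is special, $\lambda$ defines a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ of the Lie algebra of $G$, and $\operatorname{Lie}P_i=\fg_0\oplus\fg_1$. The element $u=u^{-1}$ fixes $\lambda$, and it exchanges the positive and negative roots of $\fg_0$. Therefore $B^-$ and
\[
B':=v^{-1}B^-v=uBu
\]
have Lie algebras
\begin{equation}\label{eq:borels}
\fb^-=\fg_{-1}\oplus(\fb^-\cap\fg_0),\qquad \fb'=(\fb^-\cap\fg_0)\oplus\fg_1.
\end{equation}
Put
\[
D^w=B'x_w=v^{-1}C^{vw},\qquad Y^w=\overline{D^w}=v^{-1}X^{vw},\qquad F=Y^e=v^{-1}X^v.
\]
By \eqref{eq:borels}, $B'B$ is dense in $P_i$. Thus $F=P_ix_e$, and so $uF=F$. Translating $D^e$ and $C^e$ by $u$, we find that
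\begin{equation}\label{eq:orbits}
\text{$uD^e$ is a dense $B$-orbit in $F$,}\qquad
\text{$uC^e$ is a dense $uB^-u$-orbit in $X$.}
\end{equation}
Note that $uB^-u$ is the Borel subgroup opposite to $B'$.

\section{Proof of the Seidel product formula}\label{sec:proof}

The proof rests on one local computation. For $j\notin I_P$ and $t\in\C^\times$, let $\rho_j(t)$ act on the weight space of weight $\nu$ in $V_j$ by $t^{\pair{\nu-\varpi_j}{\lambda}}$. This lifts the action of $\lambda(t)$ on $X$ to $\cL_j$.

\begin{lem}\label{lem:local}
Let $S$ be a variety, and let $f,g:S\times\C^\times\to X$ be morphisms with $g(s,t)=\lambda(t)^{-1}f(s,t)$. For $w\in W$, the following are equivalent:
\begin{enumerate}
\item $f$ extends to $S\times\C$, and maps $S\times\{0\}$ into $C^w$;
\item $g$ extends to $S\times\C$, and maps $S\times\{0\}$ into $D^w$.
\end{enumerate}
When they hold, the map $\rho_j(t)^{-1}:f^*\cL_j\to g^*\cL_j$ is $t^{\pair{\varpi_j}{d(w)}}$ times an isomorphism near $S\times\{0\}$.
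\end{lem}

\begin{proof}
In the chart \eqref{eq:chart}, write $f=\exp(\xi)x_w$ and $g=\exp(\xi')x_w$. In terms of the grading, the relation between $f$ and $g$ reads
\[
\xi'_{-1}=t\,\xi_{-1},\qquad \xi'_0=\xi_0,\qquad \xi_1=t\,\xi'_1.
\]
By \eqref{eq:borels}, condition (1) says that $\xi$ is defined and regular near $t=0$, with $\xi_1|_{t=0}=0$ and $\xi_0|_{t=0}\in\fb^-$. Likewise, (2) says that $\xi'$ is defined and regular near $t=0$, with $\xi'_{-1}|_{t=0}=0$ and $\xi'_0|_{t=0}\in\fb^-$. Each of these says exactly that $\xi_{-1},\xi_0,\xi'_1$ are regular near $t=0$ and $\xi_0|_{t=0}\in\fb^-$. So they are equivalent.

The sections $\exp(\xi)\eta_w$ and $\exp(\xi')\eta_w$ then trivialize $f^*\cL_j$ and $g^*\cL_j$ near $t=0$, and
\[
\rho_j(t)^{-1}\exp(\xi)\eta_w=t^{\pair{\varpi_j-w\varpi_j}{\lambda}}\exp(\xi')\eta_w.
\]
The exponent equals $\pair{\varpi_j}{\lambda-w^{-1}\lambda}=\pair{\varpi_j}{d(w)}$.
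\end{proof}

\begin{lem}\label{lem:twist}
For all $w\in W$ and $d\in H_2(X,\Z)$, the twist $f\mapsto g$, $g(z)=\lambda(z)f(z)$, is a $T$-equivariant isomorphism
\[
M_d^\circ(uD^e,C^w)\xrightarrow{\ \sim\ }M_{d-d(w)}^\circ(uC^e,D^w)
\]
that commutes with $\ev_3$.
\end{lem}

\begin{proof}
Let $f$ and $g$ be families of maps $\C^\times\to X$ over a variety $S$, with $g(z)=\lambda(z)f(z)$. At $z=\infty$, take $t=1/z$. Lemma \ref{lem:local} shows that
\[
\text{$f$ extends with $f(\infty)\in C^w$}\iff\text{$g$ extends with $g(\infty)\in D^w$}.
\]
At $z=0$, take $t=z$. A representative $\dot u\in G$ of $u$ commutes with $\lambda$ and $\rho_j$, so $\dot u^{-1}f=\lambda(t)^{-1}\dot u^{-1}g$. Lemma \ref{lem:local} for the pair $(\dot u^{-1}g,\dot u^{-1}f)$ and the element $e\in W$ shows that
\[
\text{$f$ extends with $f(0)\in uD^e$}\iff\text{$g$ extends with $g(0)\in uC^e$}.
\]

Suppose these conditions hold, and consider one member of the family. The map $\rho_j(z):f^*\cL_j\to g^*\cL_j$ is an isomorphism over $\C^\times$. It is also an isomorphism at $0$, because $d(e)=0$, and it vanishes to order $\pair{\varpi_j}{d(w)}$ at $\infty$. Hence
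\[
\deg g^*\cL_j=\deg f^*\cL_j+\pair{\varpi_j}{d(w)}\qquad\text{for all }j\notin I_P,
\]
that is, $\deg g=\deg f-d(w)$.

The two spaces in the statement are varieties, by Proposition \ref{prop:trans} and \eqref{eq:orbits}. Applying $\lambda(z)$ and $\lambda(z)^{-1}$ to their universal families therefore gives mutually inverse morphisms. These are equivariant because $T$ commutes with $\lambda$, and they commute with $\ev_3$ because $g(1)=f(1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:P}]
By \eqref{eq:orbits}, Proposition \ref{prop:trans} applies to $M_d(F,X^w)$ with the pair $(B,B^-)$, and to $M_{d-d(w)}(X,Y^w)$ with the pair $(uB^-u,B')$. So both varieties have rational singularities, and Lemma \ref{lem:twist} identifies dense open subsets of them. In particular, one is empty if and only if the other is. For all $c\in K_T(X)$, Lemma \ref{lem:bir} now gives
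\begin{align*}
\langle[\cO_F],\cO^w,c\rangle_d
&=\chi_T\bigl(M_d(F,X^w),\ev_3^*c\bigr)\\
&=\chi_T\bigl(M_{d-d(w)}(X,Y^w),\ev_3^*c\bigr)
=\langle1,[\cO_{Y^w}],c\rangle_{d-d(w)}.
\end{align*}
Multiply by $Q^d$ and sum over $d$. By \eqref{eq:def}, the result is
\[
\qm{[\cO_F]\star\cO^w}{c}=Q^{d(w)}\qm{[\cO_{Y^w}]}{c}.
\]
Since the metric is nondegenerate,
\begin{equation}\label{eq:final}
[\cO_F]\star\cO^w=Q^{d(w)}[\cO_{Y^w}].
\end{equation}
Finally apply $v^L$. As $vF=X^v$ and $vY^w=X^{vw}$, we obtain $\cO^v\star v^L\cO^w=Q^{d(w)}\cO^{vw}$.
\end{proof}

\begin{remark}\label{rem:BCP}
For an effective degree $\delta$, let $\Gamma_\delta(Y^w)=\ev_3(M_\delta(X,Y^w))$ be the curve neighborhood of $Y^w$. It is conjectured in \cite{BCP2} that $\ev_3$ maps $M_{d(w)+\delta}(F,X^w)$ onto $\Gamma_\delta(Y^w)$, and that the derived direct image of the structure sheaf is $\cO_{\Gamma_\delta(Y^w)}$.

By the proof above, $M_{d(w)+\delta}(F,X^w)$ and $M_\delta(X,Y^w)$ have the same image under $\ev_3$ and the same derived direct image. For $M_\delta(X,Y^w)$ the assertion is known. Indeed, $\Gamma_\delta(Y^w)$ is a Schubert variety and the general fibers of $\ev_3$ are unirational \cite[\S3]{BCMP}. A surjection of projective varieties with rational singularities and rationally connected general fibers has the required direct image, by a theorem of Koll\'ar (see \cite[\S3]{BM}). Hence the conjecture holds for every $G/P$.
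\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:trans}}\label{sec:trans}

Write $M=M_d$, $\ev=(\ev_1,\ev_2):M\to X^2$, $Z=Z_1\times Z_2$, and $Z^\circ=Z_1^\circ\times Z_2^\circ$. We use two elementary facts. A product of varieties with rational singularities has rational singularities. Conversely, if the product of a scheme $A$ with a nonempty smooth variety is a variety with rational singularities, then so is $A$.

Consider the map
\[
a:G^2\times M\to X^2,\qquad a(g_1,g_2,m)=(g_1\ev_1(m),\,g_2\ev_2(m)).
\]
It is equivariant for left multiplication by $G^2$, and $G^2\to X^2$ has Zariski local sections. Translating by these sections shows that $a$ is a locally trivial fibration, with open subfibration $G^2\times M_d^\circ$. Let $\Phi\supset\Phi^\circ$ be the fibers. Since $M$ has rational singularities and $M_d^\circ$ is dense, $\Phi$ has rational singularities and $\Phi^\circ$ is dense in $\Phi$. It follows that $a$ is flat, that $a^{-1}(Z)$ has rational singularities, and that $a^{-1}(Z^\circ)\cap(G^2\times M_d^\circ)$ is open and dense in $a^{-1}(Z)$.

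Let $N_2$ be the unipotent radical of $B_2$, and put $H=B_1\times N_2\times G$. Multiplication $B_1\times N_2\to G$ is an open immersion, and hence so is
\[
\iota:H\times M\to G^2\times M,\qquad \iota(b,n,g,m)=(bg,\,ng,\,g^{-1}m).
\]
Since $\ev$ is $G$-equivariant,
\begin{equation}\label{eq:aiota}
a\iota(b,n,g,m)=(b\,\ev_1(m),\,n\,\ev_2(m)).
\end{equation}
Both $Z$ and $Z^\circ$ are stable under $B_1\times N_2$. So the preimages under $\iota$ of $a^{-1}(Z)$ and of its dense open subset above are
\[
H\times M_d(Z_1,Z_2)\qquad\text{and}\qquad H\times M_d^\circ(Z_1^\circ,Z_2^\circ).
\]
This proves the first two assertions.

By \eqref{eq:aiota}, $a\iota$ is the composite of $\mathrm{id}_H\times\ev$, an automorphism of $H\times X^2$ preserving $H\times Z$, and the projection to $X^2$. Therefore
\[
L(a\iota)^*\cO_Z\cong\cO_H\boxtimes L\ev^*\cO_Z.
\]
The left side is concentrated in degree zero because $a\iota$ is flat. Thus $L\ev^*\cO_Z=\cO_{M_d(Z_1,Z_2)}$, so that
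\[
\ev_1^*[\cO_{Z_1}]\cdot\ev_2^*[\cO_{Z_2}]=[\cO_{M_d(Z_1,Z_2)}].
\]
Multiplying by $\ev_3^*c$ and taking $\chi_T$ gives the last assertion. \qed

\section{Examples}\label{sec:exa}

\subsection{Projective space}
Let $X=\bP^{n-1}$, with standard basis $e_1,\dots,e_n$ of $\C^n$. Then $\lambda(z)=\mathrm{diag}(z,\dots,z,1,\dots,1)$ with $i$ entries $z$, and $F=\bP\langle e_1,\dots,e_i\rangle$. If $x_w=[e_k]$, then $X^w=\bP\langle e_k,\dots,e_n\rangle$.

A map of degree $d$ is given by polynomials $f=[p_1:\dots:p_n]$ without a common zero, of maximal degree $d$. The condition $f(0)\in F$ says that $z$ divides $p_{i+1},\dots,p_n$, and the twist is
\[
g=[\,p_1:\dots:p_i:p_{i+1}/z:\dots:p_n/z\,].
\]
The condition $f(\infty)\in C^w$ says that $p_k$ is the first polynomial of degree $d$.
\begin{itemize}
\item If $k\le i$, then $g$ has degree $d$, and $g(\infty)$ lies in $Y^w=\bP\langle e_k,\dots,e_i\rangle$.
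\item If $k>i$, then $g$ has degree $d-1$, and $g(\infty)$ lies in $Y^w=\bP\langle e_1,\dots,e_i,e_k,\dots,e_n\rangle$.
\end{itemize}
Accordingly, \eqref{eq:final} says that $[\cO_F]\star\cO^w$ is the class of the intersection of $F$ and $X^w$ in the first case, and $Q$ times the class of their span in the second.

\subsection{The boundary is not preserved}
Take $n=k=2$ and $i=d=1$. The twist sends $f=[1:cz]$, with $c\in\C^\times$, to the constant map $[1:c]$. As $c$ tends to $0$ or $\infty$, the domain of $f$ becomes reducible, while the constant map stays in $M_0^\circ$. So the twist does not match the boundaries of the two moduli spaces, even for $\bP^1$. Lemma \ref{lem:bir} is what allows us to ignore this.

\end{document}
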